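\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\newtheorem{cor}[Thm]{Corollary}
\renewcommand\theenumi{(\alph{enumi})}
\renewcommand\labelenumi{\theenumi}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sg}[1]{\langle #1\rangle}
\newcommand{\Cay}{{\sf Cay}}
\newcommand{\Aut}{{\sf Aut}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\AGL}{{\rm AGL}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}

\title{The Cayley isomorphism property for connected Cayley maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
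\maketitle

\begin{abstract}
We characterise the finite groups over which every connected Cayley map has the Cayley isomorphism property (Theorems~\ref{nec} and~\ref{suf}). The solvable ones form an explicit list, which contains all generalised dihedral groups of twice odd order. A non-solvable one is the direct product of a cyclic group and a perfect group satisfying a conjugacy condition. By Theorem~\ref{perf} this condition can fail only in the presence of one of four kinds of quotients. In particular, $\Alt(5)$ is the only simple group without the property.
\end{abstract}

\section{Introduction}

Let $H$ be a finite group, let $S=S^{-1}$ be a subset of $H\setminus\{1\}$, and let $\rho$ be a cyclic permutation of $S$. The {\it Cayley map} $\Cay(H,S,\rho)$ is the graph on $H$ with edges $\{h,hs\}$, $s\in S$, together with the cyclic order $hs\mapsto h\rho(s)$ on the neighbours of each vertex $h$. An {\it isomorphism} of maps is a graph isomorphism respecting these cyclic orders. It is a {\it Cayley isomorphism} if it is also a group isomorphism. A Cayley map $M$ over $H$ is a {\it CI-map} if all Cayley maps over $H$ that are isomorphic to $M$ are Cayley isomorphic to $M$.

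Following Muzychuk and Somlai \cite{MS}, we call $H$ a {\it CIM-group} if all its Cayley maps are CI-maps, and a {\it connected CIM-group} if this holds for the maps with $\sg S=H$. The connected maps are those which describe $2$-cell embeddings of Cayley graphs in oriented surfaces, and connectivity is usually part of the definition of a Cayley map \cite{RSJTW}.

The main theorem of \cite{MS} says that a CIM-group is one of
\begin{equation}\label{MSlist}
\Z_m\times\Z_2^r,\quad \Z_m\times\Z_4,\quad \Z_m\times Q_8,\quad \Z_m\times\Z_8,\quad \Z_m\rtimes\Z_{2^e}\ \ (e\le3),
\end{equation}
with $m$ odd and square-free. The first three families, and $\Z_8$, are shown there to be CIM-groups. Further examples come from CI-groups for ternary relational structures. Dobson, Morris, Muzychuk and Spiga \cite{DMMS} recently proved that $\Z_m\times D_{2n}$ is such a group when $mn$ is odd and $\gcd(mn,\varphi(mn))=1$, and they obtained a similar result for dicyclic groups. Here $D_{2n}$ is dihedral of order $2n$.

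The derivation of \eqref{MSlist} passes to subgroups of $H$, and for this it needs disconnected maps. In this paper we assume the CI-property for connected maps only, and we obtain a necessary and sufficient condition. The resulting class of groups is much larger than \eqref{MSlist}.

A {\it complement} to a subgroup $C$ of $G$ is a subgroup $K$ with $G=KC$ and $K\cap C=1$. Call a perfect group $K$ {\it rigid} if, for every finite group $G$ and every cyclic $C\le G$, all complements to $C$ that are isomorphic to $K$ are conjugate in $G$.

\begin{Thm}\label{nec}
A connected CIM-group is isomorphic to one of the following groups, where $m$ is odd and square-free:
\begin{enumerate}
\item $\Z_m\times\Z_2^r$ with $r\ge0$, or $\Z_m\times Q_8$;
\item $\Z_m\times(A\rtimes\Z_{2^e})$ with $e\in\{1,2\}$, where $A$ is an abelian group of odd order prime to $m$ and a generator of $\Z_{2^e}$ inverts $A$;
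\item $\Z_8$ or $D_8$;
\item $\Z_m\times K$, where $K\ne1$ is a rigid perfect group of order prime to $m$.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{suf}
Every group listed in Theorem~\ref{nec} is a connected CIM-group.
\end{Thm}

Our third result describes the obstructions to rigidity. Let $\cE$ consist of the groups
$$
\Alt(5),\quad \AGL_d(2)\ (d\ge3),\quad \Alt(n-1)\times\Alt(n)\ (n\ge7\text{ odd}),\quad M_{22}\times M_{23}.
$$

\begin{Thm}\label{perf}
Let $K$ be a perfect group. If no quotient of $K$ belongs to $\cE$, then $K$ is rigid. If a direct factor of $K$ belongs to $\cE$ or is $\SL_2(5)$, then $K$ is not rigid.
\end{Thm}

Part (a) of the following corollary strengthens \cite[Theorem~1.3]{MS}.

\begin{cor}\label{cor1}
\begin{enumerate}
\item The connected CIM-groups of odd order are the cyclic groups of odd square-free order.
\item The quasisimple groups that are not connected CIM-groups are $\Alt(5)$ and $\SL_2(5)$. A direct product of non-abelian simple groups is a connected CIM-group if and only if it has no direct factor in $\cE$.
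\item All quotients of $H$ are connected CIM-groups if and only if $H$ is as in Theorem~\ref{nec}(a)--(c), or $H\cong\Z_m\times K$ with $K$ perfect and without quotients in $\cE$, and $m$ odd, square-free and prime to $|K|$.
\end{enumerate}
\end{cor}

The undecided groups in \eqref{MSlist} are settled as a by-product. In particular, contrary to the expectation in \cite{MS}, the group $\Z_m\times\Z_8$ is not a CIM-group for $m>1$.

\begin{cor}\label{cor2}
The CIM-groups are $\Z_8$, the groups of Theorem~\ref{nec}(a), and the groups of Theorem~\ref{nec}(b) with $|A|$ square-free.
\end{cor}

For a perfect group that falls under neither half of Theorem~\ref{perf}, our answer is the group-theoretic condition of rigidity and not an explicit list. Proposition~\ref{wild} indicates why: rigidity encodes the isomorphism problem for a large class of perfect groups.

Section~\ref{general} contains the tools, and Section~\ref{negative} constructs non-CI maps. Section~\ref{perfect} treats perfect groups and proves Theorem~\ref{perf}. Theorems~\ref{nec} and~\ref{suf} are proved in Sections~\ref{secnec} and~\ref{secsuf}, and the corollaries in Section~\ref{seccor}. All groups are finite. We use the odd order theorem, and the classification of finite simple groups enters through Lemma~\ref{prim}. Standard facts from group theory are taken from \cite{Hu}.

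\section{General observations}\label{general}

The first statement combines results of Jajcay \cite{J} and Babai \cite{B}; see also \cite[Lemmas~2.2 and~2.3]{MS}.

\begin{lem}\label{babai}
Let $M=\Cay(H,S,\rho)$ be connected. The stabiliser of $1$ in $\Aut(M)$ acts faithfully on $S$ as a subgroup of $\sg\rho$. The map $M$ is a CI-map if and only if all regular subgroups of $\Aut(M)$ isomorphic to $H$ are conjugate in $\Aut(M)$.
\end{lem}

The regular subgroups of a transitive group $G$ are the complements to a point stabiliser $C$, and $C$ contains no non-trivial normal subgroup of $G$. We often use that a conjugate of a complement $H$ is again a complement, and that $X=H(C\cap X)$ whenever $H\le X\le G$.

Our maps are built as follows. Let $C=\sg c\ne1$ be a subgroup of $G$, and let $R$ be a generating set of $G$ such that
\begin{equation}\label{adm}
R=R^{-1}=CRC,\qquad C\cap gCg^{-1}=1\ \text{ for all }g\in R.
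\end{equation}
Then $G$ acts faithfully on $G/C$. Write $\omega$ for the point $C$. The set $S=R\omega$ is a union of regular $C$-orbits, say $k$ of them. Order these orbits in any way, choose any representatives $s_0,\dots,s_{k-1}$, and put
\begin{equation}\label{rho}
\rho=(s_0,\dots,s_{k-1},\ cs_0,\dots,cs_{k-1},\ c^2s_0,\dots).
\end{equation}
Thus $\rho^k$ agrees with $c$ on $S$. Give the vertex $g\omega$ the neighbours $gS$, in the cyclic order $g\rho g^{-1}$. Since $c$ commutes with $\rho$, this defines a connected map $M(R,\rho)$ with $G\le\Aut(M(R,\rho))$. For every complement $X$ to $C$, the bijection $x\mapsto x\omega$ turns it into a Cayley map over $X$.

\begin{lem}\label{prim}
Let $H$ be a complement to a cyclic subgroup $C$ of $G$, and let $H\le X<Y\le G$ with $X$ maximal in $Y$. Let $T$ be the group induced by $Y$ on $Y/X$, of degree $n$ and with point stabiliser $T_0$. Then $C\cap Y$ induces a regular subgroup of $T$, and $T_0$ is the image of $H$. Moreover:
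\begin{enumerate}
\item if $H$ has an abelian subgroup of index at most $2$, then $T$ is solvable;
\item if $H$ is perfect, then either $|T|$ is prime or $(T,T_0,n)$ is one of
\begin{gather*}
(\PSL_2(11),\Alt(5),11),\qquad (\GL_d(2),\AGL_{d-1}(2),2^d-1),\ d\ge4,\\
(\Alt(n),\Alt(n-1),n),\ n\ge7\text{ odd},\qquad (M_{23},M_{22},23).
\end{gather*}
\end{enumerate}
\end{lem}
\begin{proof}
The abelian group $C\cap Y$ is transitive on $Y/X$, so $C\cap X$ acts trivially. As $X=H(C\cap X)$, the first assertions follow.

By the theorem of Feit and Jones \cite[Theorem~3]{Jo}, a primitive group with a regular cyclic subgroup is one of the following: a subgroup of $\AGL_1(p)$ of prime degree $p$; $\Sym(n)$; $\Alt(n)$ with $n$ odd; a group between ${\rm PGL}_d(q)$ and ${\rm P\Gamma L}_d(q)$ of degree $(q^d-1)/(q-1)$; $\PSL_2(11)$, $M_{11}$ or $M_{23}$, of degree $11$, $11$ or $23$. The respective stabilisers are: cyclic; $\Sym(n-1)$; $\Alt(n-1)$; between $\AGL_{d-1}(q)$ and ${\rm A\Gamma L}_{d-1}(q)$; $\Alt(5)$, $M_{10}$ or $M_{22}$.

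If $T$ is non-solvable, then $T_0$ contains $\AGL_1(q')$ for some $q'\ge4$, which gives (a). In the projective case $T_0$ has a non-trivial solvable quotient unless $q=2$ and $d\ge4$. Now (b) is read off from the list.
\end{proof}

\section{Constructions of non-CI maps}\label{negative}

The next lemma produces a non-CI map without computing its automorphism group.

\begin{lem}\label{key}
Let $C=\sg c$ be a subgroup of $G$ of prime order $p$, with isomorphic complements $H$ and $F$. Suppose that $C\le U\le G$, that $C$ is not normal in $U$, and that $H\cap U$ and $F\cap U$ are distinct normal subgroups of $U$. If $p$ is odd or $|H|>8$, then $H$ is not a connected CIM-group.
\end{lem}
\begin{proof}
The set $R=G\setminus\NN_G(C)$ generates $G$ and satisfies \eqref{adm}. For $X\in\{H,F\}$ define $\iota_X$ on $S=R\omega$ by $\iota_X(x\omega)=x^{-1}\omega$, $x\in X$. This involutory permutation maps each orbit $Cu\omega$ onto $Cu^{-1}\omega$. A Cayley isomorphism preserves the number of involutions in the connection set, and also the number of $s$ with $\rho(s)=s^{-1}$. We shall make one of these numbers differ for $H$ and $F$.

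Let $\lambda,\mu:U\to\Z_p$ be the homomorphisms with kernels $H\cap U$ and $F\cap U$ such that $\lambda(c)=\mu(c)=1$. As $U$ is not a union of two proper subgroups, some $g\in U\cap R$ has $\lambda(g)\ne\mu(g)$. Multiplying $g$ by a power of $c$, we may assume that $\lambda(g)=0$ and $\mu(g)=a\ne0$. Put $O=Cg\omega$ and $O'=Cg^{-1}\omega$. The elements of $H$ and $F$ sending $\omega$ to $s=c^ig\omega$ are $c^igc^{-i}$ and $c^igc^{-i-a}$. Hence
\begin{equation}\label{iota}
\iota_H(s)=c^ig^{-1}\omega,\qquad \iota_F(s)=c^a\iota_H(s).
\end{equation}

\medskip\noindent{\bf Case $O=O'$.}
Applying $\mu-\lambda$ to $g^{-1}\in CgC$ gives $2a=0$, so $p=2$. By \eqref{iota}, one of $\iota_H,\iota_F$ fixes both points of $O$ and the other swaps them. So the numbers of fixed points of $\iota_H$ and $\iota_F$ differ on $S$ or on $S\setminus O$. It remains to see that $R\setminus CgC$ generates $G$. Two proper subgroups leave at least a quarter of $G$ uncovered. So every proper subgroup misses at least $|G|/4>4=|CgC|$ elements of $R$, as required.

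\medskip\noindent{\bf Case $O\ne O'$.}
In \eqref{rho} take $s_0=g\omega$ and $s_1=c^{-t}g^{-1}\omega$, where $t\in\Z_p$ varies and the other representatives are fixed. Let $N_X(t)$ be the number of $s\in S$ with $\iota_X(s)=\rho(s)$. Points outside $O\cup O'$ make a contribution independent of $t$. By \eqref{iota}, $\iota_H$ agrees with $\rho^{1+kt}$ on $O$ and with $\rho^{-1-kt}$ on $O'$. The same holds for $\iota_F$ with $t+a$ in place of $t$. Therefore
$$
N_H(t)-N_F(t)=\text{const}+p\,\bigl(\mathbf 1_J(t)-\mathbf 1_J(t+a)\bigr),
$$
where $J=\{0\}$ if $k>2$, and $J=\{0,-1\}$ if $k=2$. For $p=2$ we have $k=|R|/4\ge|H|/4>2$. Thus $J$ is always a non-empty proper subset of $\Z_p$, and the bracket takes both the values $1$ and $-1$. Hence $N_H(t)\ne N_F(t)$ for some $t$.
\end{proof}

Let $\chi:H\to\{\pm1\}$ be a homomorphism. A {\it $\chi$-cocycle} is a map $\delta:H\to\Z_q$ with $\delta(xy)=\delta(x)+\chi(x)\delta(y)$. The following two lemmas develop the constructions in \cite[Lemmas~4.1 and~3.1]{MS}, which use $\chi=1$.

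\begin{lem}\label{inner}
Let $H$ be a connected CIM-group and $q>1$ a power of a prime $p$, where $|H|>8$ if $p=2$. Put $H_0=\{h\in H:\chi(h)\equiv1\bmod p\}$, and let $\delta:H\to\Z_q$ be a $\chi$-cocycle that is non-zero modulo $p$ on $H_0$. Suppose that $c\in\ker\chi$ satisfies
$$
c^q=1,\qquad \delta(c)\not\equiv1\bmod p,\qquad hc^ph^{-1}=c^{p\chi(h)}\ \text{ for all }h\in H.
$$
Then $hch^{-1}=c^{\chi(h)}$ for all $h\in H_0$.
\end{lem}

For odd $p$ the condition on $\delta(c)$ is harmless, since $\delta$ may be replaced by $-\delta$.

\begin{proof}
Form $G_1=\sg z\rtimes H$, where $z$ has order $q$ and $hzh^{-1}=z^{\chi(h)}$. The set $F=\{z^{\delta(h)}h:h\in H\}$ is a subgroup isomorphic to $H$. The cyclic group $C_1=\sg{zc}$ has order $q$ and meets $H$ trivially. It also meets $F$ trivially, since $z^jc^j\in F$ means that $j\delta(c)\equiv j\bmod q$.

The subgroup $Y=\sg{(zc)^p}$ is normal in $G_1$. In $G=G_1/Y$ the groups $H$ and $F$ embed as complements to $C=C_1/Y$, which has order $p$. Let $U=\sg zH_0/Y$. The formulas $z^ih\mapsto i$ and $z^ih\mapsto i-\delta(h)$ define homomorphisms $U\to\Z_p$ whose kernels are $H\cap U$ and $F\cap U$, and these kernels are distinct. By Lemma~\ref{key}, $C$ is normal in $U$. So for $h\in H_0$ the element $h(zc)h^{-1}=z^{\chi(h)}hch^{-1}$ lies in $C_1$, which is the claim.
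\end{proof}

\begin{lem}\label{central}
Let $p$ be an odd prime and $\delta:H\to\Z_p$ a $\chi$-cocycle that is non-zero on $\ker\chi$. If $\delta(z)=0$ for some $z\in\ZZ(H)$ of order $p$, then $H$ is not a connected CIM-group.
\end{lem}
\begin{proof}
Let $H$ act on the $\Z_p$-space $V$ with basis $u,v$ by $h\cdot u=\chi(h)(u+\delta(h)v)$ and $h\cdot v=v$. The map $\Delta(h)=\delta(h)u+\frac12\delta(h)^2v$ satisfies $\Delta(xy)=\Delta(x)+x\cdot\Delta(y)$. Hence $F=\{\Delta(h)h:h\in H\}$ is a subgroup of $V\rtimes H$ isomorphic to $H$.

The element $z$ acts trivially on $V$ and $\Delta(z)=0$. So $vz^{-1}$ is central of order $p$, and $\sg{u,vz^{-1}}$ meets both $H$ and $F$ trivially. Thus $H$ and $F$ embed in $G=(V\rtimes H)/\sg{vz^{-1}}$ as complements to $C=\sg u$.

Let $U$ be the image of $V\rtimes\ker\chi$. The homomorphisms $U\to\Z_p$ sending $(iu+jv)h$ to $i$ and to $i-\delta(h)$ have the distinct kernels $H\cap U$ and $F\cap U$. An element $h\in\ker\chi$ with $\delta(h)\ne0$ does not normalise $C$. Lemma~\ref{key} applies.
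\end{proof}

\begin{prop}\label{z4z2}
The group $\Z_4\times\Z_2$ is not a connected CIM-group.
\end{prop}
\begin{proof}
Realise it as the additive group $H$ of $\Z[i]/(2+2i)$, and let $M$ be the Cayley map with $\rho=(1,i,-1,-i)$. By Lemma~\ref{babai}, $\Aut(M)$ consists of the maps $x\mapsto i^jx+b$, so the translation group is normal in it. The commuting maps $x\mapsto ix+1$ and $x\mapsto x+2$ have orders $4$ and $2$. They generate a second regular subgroup isomorphic to $H$.
\end{proof}

\section{Perfect groups}\label{perfect}

Factorisations $G=KC$ with $C$ cyclic were studied by Bachrat\'y, Conder and Verret \cite{BCV} for monolithic $K$, and by Chen, Du and Li \cite{CDL} for characteristically simple $K$. Their work also rests on the list of primitive groups used in Lemma~\ref{prim}. For simple $K$, Theorem~\ref{perf} can be deduced from \cite{BCV}.

\begin{lem}\label{tower}
Let $K$ be a perfect complement to a cyclic subgroup $C=\sg c$ of a perfect group $G$. Let $K=X_0<X_1<\dots<X_s=G$ be a maximal chain of subgroups, and let $T_i$ be the group induced by $X_i$ on $X_i/X_{i-1}$. Then every $T_i$ is one of the non-abelian simple groups in Lemma~\ref{prim}(b).
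\end{lem}
\begin{proof}
Otherwise some $X_{i-1}$ is normal of prime index in $X_i$. Put $j=|G:X_i|$. Then $1,c,\dots,c^{j-1}$ is a transversal of $X_i$ in $G$, so the transfer $G\to X_i/X_{i-1}$ sends $c$ to $c^jX_{i-1}$. As $c^j$ generates $C\cap X_i$, this image is non-trivial. But $G$ is perfect.
\end{proof}

Suppose that $K$ is not rigid, and take $G$ of least order with non-conjugate complements $K$ and $K'\cong K$ to a cyclic subgroup $C=\sg c$. Then $G=\sg{K,K'^g}$ for all $g\in G$. In particular $G$ is perfect, and Lemma~\ref{tower} applies with $s\ge1$. We keep this notation whenever $K$ is assumed not to be rigid.

\begin{prop}\label{realise}
If $K$ is perfect and not rigid, then for every group $Y$ the product $K\times Y$ is not a connected CIM-group.
\end{prop}
\begin{proof}
Put $R_0=\{g\in G:C\cap gCg^{-1}=1\}$.

\step1 $|R_0|>\frac25|G|$.\\
The order of $C$ is the product of the degrees of the $T_i$, so it is odd. For a prime $p$ dividing $|C|$, let $E_p\le C$ have order $p$, and put $i_p=|G:\NN_G(E_p)|$. The complement of $R_0$ is the union of the groups $\NN_G(E_p)$. So it suffices to prove that $\sum_p1/i_p<3/5$.

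Take the least $i$ with $E_p\le X_i$. Then $E_p$ induces a semiregular subgroup $\sg x$ of order $p$ in $T_i$, and $i_p$ is at least the number of conjugates of $\sg x$ in $T_i$. The simple group $T_i$ acts faithfully on these conjugates. Its order does not divide $6!$, so $i_p\ge7$. Also $i_{11}\ge11$.

Let $p\ge13$. Then $T_i$ is $\Alt(n)$, $M_{23}$ or $\GL_d(2)$, of degree $n\ge p$. Fix a point $\alpha$. The points $\alpha,x\alpha,x^2\alpha,x^3\alpha$ are distinct. In the linear case they are linearly independent vectors, because $p$ does not divide $|\GL_3(2)|$. The groups $\Alt(n)$ and $M_{23}$ are $4$-transitive, and $\GL_d(2)$ is transitive on independent quadruples. Conjugating by the stabiliser of $\alpha$, we therefore obtain at least $(n-1)(n-3)(n-7)$ conjugates of $x$. Each conjugate of $\sg x$ contains at most $n-1$ of them, so $i_p\ge(p-3)(p-7)$. Consequently
$$
\sum_p\frac1{i_p}\le\frac37+\frac1{11}+\sum_{j\ge13,\ j\text{ odd}}\frac1{(j-3)(j-7)}=\frac37+\frac1{11}+\frac7{96}<\frac35 .
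$$

A perfect group has no proper subgroup of index less than $5$, so $R_0$ generates $G$. Hence $R=R_0\times Y$ generates $\widetilde G=G\times Y$ and satisfies \eqref{adm}. Let $\mathcal A$ be the group of automorphisms of $\widetilde G$ that fix $c$.

\step2 There is a non-constant function $\tau$ on $R$ that is $\mathcal A$-invariant and constant on each double coset $CgC$.\\
Let $\phi$ be the natural map of $\widetilde G$ onto $T=T_s$, and let $n$ be the degree of $T$. The regular cyclic group $\overline C=\phi(C)$ is self-centralising in $T$, and $T$ has at most two outer automorphism classes. So $B=\CC_{\Aut(T)}(\overline C)$ permutes the double cosets $\overline Cu\overline C$ in orbits of length at most $2$. Call the union of such an orbit a {\it cell}. The proportion of $T$ lying in any one cell is at most $2n^2/|T|\le 11/30$, the extreme case being $\PSL_2(11)$.

Among the epimorphisms $\phi\circ a$, $a\in\mathcal A$, choose one for each kernel that occurs, say $\phi_1,\dots,\phi_r$. Let $\tau(g)$ be the multiset of the cells of $\phi_1(g),\dots,\phi_r(g)$. All the maps $\phi\circ a$ agree on $C$, so two of them with the same kernel differ by an element of $B$. Hence $\tau$ has the required invariance.

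The kernels are distinct and $T$ is non-abelian simple, so $(\phi_1,\dots,\phi_r)$ maps $\widetilde G$ onto $T^r$. Given $\tau(g)$ and the first $r-1$ coordinates, the cell of the last coordinate is determined. So each value of $\tau$ is taken on at most $11/30$ of $\widetilde G$. Since $11/30<2/5$, Step~1 shows that $\tau$ is not constant on $R$.

\step3 Construction of the map.\\
Regard $\tau$ as a function on the $k$ orbits of $C$ in $S=R\omega$, and fix one of its values. In \eqref{rho} list first the orbits with this value, and then the others. Let $M=M(R,\rho)$, $H=K\times Y$ and $F=K'\times Y$.

Suppose that $xHx^{-1}=F$ for some $x\in\Aut(M)$. As $H$ is transitive, we may assume that $x$ fixes $\omega$. By Lemma~\ref{babai}, $x$ centralises $C$ and acts on $S$ as some $\rho^j$. Thus $x$ normalises $HC=\widetilde G=FC$ and induces an element of $\mathcal A$. It therefore preserves $\tau$. But $x$ shifts the $k$ orbits cyclically by $j$, and a non-trivial shift cannot preserve a non-empty proper interval of $\Z_k$. So $k$ divides $j$, and $x\in C$. Then $K$ and $K'$ are conjugate in $G$, a contradiction. By Lemma~\ref{babai}, $M$ is not a CI-map.
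\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{perf}]
Let $K$ be non-rigid, and consider $T=T_s$, of degree $n$. Its point stabiliser $T_0$ is a quotient of $K$. If $T$ is $\PSL_2(11)$ or $\GL_d(2)$, then $T_0\in\cE$.

Let $T$ be $\Alt(n)$ or $M_{23}$. The image of $K'$ has index at most $n$ in $T$, because $G=K'C$. It fixes no point, because no conjugate of $K'$ lies in $X_{s-1}$. The only proper subgroups of $T$ of index at most $n$ are the point stabilisers, so $K'$ maps onto $T$. Thus $K$ has the non-isomorphic simple quotients $T_0$ and $T$, and hence the quotient $T_0\times T\in\cE$.

For the second assertion we exhibit non-conjugate complements.
\begin{itemize}
\item The two classes of subgroups $\Alt(5)$ in $\PSL_2(11)$ complement a subgroup of order $11$. So do their preimages $\SL_2(5)$ in $\SL_2(11)$.
\item In $\GL_{d+1}(2)$, the stabilisers of a non-zero vector and of a hyperplane are isomorphic to $\AGL_d(2)$, and they complement a Singer cycle.
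\item Let $T$ be $\Alt(n)$ with $n$ odd, or $M_{23}$, and let $c\in T$ be a full cycle. Then $T_0\times T$ and $T\times T_0$ complement $\sg{(c,c)}$ in $T\times T$.
\end{itemize}
These examples persist when the group and both complements are multiplied by a further direct factor.
\end{proof}

The next proposition shows that neither half of Theorem~\ref{perf} is an equivalence. It also shows that a quotient of a connected CIM-group need not be a connected CIM-group. For instance, one may take $P$ and $Q$ from $\{\PSL_2(8),\PSL_2(13)\}$.

\begin{prop}\label{wild}
Let $P$ and $Q$ be non-trivial, directly indecomposable perfect groups with trivial centre. Assume that none of their composition factors is $M_{22}$, $\Alt(n)$ with $n\ge5$, or $\GL_d(2)$ with $d\ge3$. Let
$$K=(P\wr\Alt(6))\times(Q\wr\Alt(7)),$$
where both alternating groups act on seven points. Then $K$ is rigid if and only if $P\not\cong Q$.
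\end{prop}
\begin{proof}
If $P\cong Q$, put $E=P\wr\Alt(7)$ and $E_0=P\wr\Alt(6)$, and let $c$ be a $7$-cycle. Then $E_0\times E$ and $E\times E_0$ are non-conjugate complements to $\sg{(c,c)}$ in $E\times E$.

Conversely, let $K$ be non-rigid. The only stabiliser in Lemma~\ref{prim}(b) that is a quotient of $K$ is $\Alt(6)$, so every $T_i$ is $\Alt(7)$. The group $X_1$ has no composition factor $\Alt(6)$, so $s=1$. Hence the cores $N$ and $N'$ of $K$ and $K'$ have quotient $\Alt(7)$ in $G$. They are distinct, as $K$ and $K'$ are not conjugate. With $W=N\cap N'$ we get
$$
G/W=\Alt(7)\times\Alt(7),\quad K/W=\Alt(6)\times\Alt(7),\quad K'/W=\Alt(7)\times\Alt(6).
$$
So $W\cong P^7\times Q^7$ is the base group of both $K$ and $K'$. Having trivial centre, it has a unique decomposition into indecomposable direct factors.

If $P\not\cong Q$, then $G/W$ permutes the seven factors isomorphic to $Q$. The structure of $K$ shows that $\Alt(6)\times1$, and hence $\Alt(7)\times1$, fixes each of them. The structure of $K'$ shows the same for $1\times\Alt(7)$. This is absurd, since $K$ permutes them transitively.
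\end{proof}

\section{Proof of Theorem~\ref{nec}}\label{secnec}

Let $H$ be a connected CIM-group. All groups of order at most $8$ other than $\Z_4\times\Z_2$ are on the list. By Proposition~\ref{z4z2} we may therefore assume that $|H|>8$.

\step1 $H=\Z_m\times H_1$, where $m$ is odd, square-free and prime to $|H_1|$, and $H_1/H_1'$ is a $2$-group.\\
Let $p$ be an odd prime dividing $|H/H'|$, and let $\delta:H\to\Z_p$ be an epimorphism. By Lemma~\ref{inner} with $\chi=1$ and $q=p$, all elements of order $p$ are central. By Lemma~\ref{central}, none of them lies in $\ker\delta$. Hence the Sylow $p$-subgroup of $H$ is a direct factor of order $p$. Take for $m$ the product of all such primes.

\medskip
If $H_1$ is perfect, then it is rigid by Proposition~\ref{realise}, and we are done. So assume that $H$ has a subgroup of index $2$.

\step2 $H=\Z_m\times(A\rtimes P)$, where $|A|$ is odd and $P$ is elementary abelian, $Q_8$ or $\Z_4$. Every maximal subgroup of $P$ centralises $A$.\\
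Let $H^+$ be any subgroup of index $2$, and let $\chi$ have kernel $H^+$. Let $q$ be the order of a Sylow $2$-subgroup $P$ of $H$. The map $\delta:H\to\Z_q$ equal to $0$ on $H^+$ and to $1$ elsewhere is a $\chi$-cocycle. Lemma~\ref{inner} and induction on the order of $c$ give
\begin{equation}\label{two}
hch^{-1}=c^{\chi(h)}\quad\text{for all }h\in H\text{ and all $2$-elements }c\in H^+ .
\end{equation}
Thus the Sylow $2$-subgroup of $H^+$ is central in $H^+$. So $H^+$, and with it $H$, has a normal $2$-complement, which we write as $\Z_m\times A$ with $A\le H_1$. Now \eqref{two} shows that every maximal subgroup $P_0$ of $P$ is abelian, centralises $A$, and is inverted by all elements of $P\setminus P_0$.

If $P=\sg t$, then $t$ inverts $t^2$, so $|P|\le4$. Suppose that $P$ is not cyclic and contains an element $x$ of order greater than $2$. A maximal subgroup containing $x$ must equal $\CC_P(x)$, so there is exactly one, say $P_0$. Take $y\in P\setminus P_0$. Then $P=\sg{x,y}$, and $y$ lies in a maximal subgroup that does not contain $x$. Hence $x$ and $y$ invert each other, and $P\cong Q_8$.

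\medskip
If $P$ is not cyclic, then it is generated by its maximal subgroups and centralises $A$. By Step~1 the odd order group $A$ is then perfect, hence trivial, and we are in case (a). So let $P=\sg t$. Then $t^2$ is central, and by Step~1 the element $t$ inverts $A/A'$.

\step3 $A$ is abelian.\\
Let $\chi$ have kernel $H^+=\Z_m\times A\times\sg{t^2}$. As $t$ inverts $A/A'$, every homomorphism $f:A\to\Z_q$ extends to a $\chi$-cocycle by the rule $\delta(wat^i)=f(a)$, for $w\in\Z_m$ and $a\in A$.

Let $p$ divide $|A/A'|$, and take $f$ onto $\Z_p$. By Lemma~\ref{inner}, all elements of order $p$ are central in $H^+$. If one of them, say $z$, commuted with $t$, then $z\in\ZZ(H)$ and $f(z)=f(tzt^{-1})=-f(z)$, contrary to Lemma~\ref{central}. Hence $t$ acts without non-trivial fixed points on a $t$-invariant Sylow $p$-subgroup $Q$ of $A$. So $Q$ is abelian and is inverted by $t$.

The $p'$-group $\NN_A(Q)/\CC_A(Q)$ fixes all elements of order $p$ in $Q$, so it is trivial. By Burnside's transfer theorem, $A$ has a normal $p$-complement. We may therefore take $f$ onto $\Z_q$, where $q$ is the exponent of $Q$. Lemma~\ref{inner} and induction on the order of $c$ now show that every $c\in Q$ is central in $H^+$. Thus $Q$ is an abelian direct factor of $A$.

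After splitting off these factors for all primes $p$ dividing $|A/A'|$, we are left with a perfect group of odd order, which is trivial. So $A$ is abelian and is inverted by $t$. This is case (b). \qed

\section{Proof of Theorem~\ref{suf}}\label{secsuf}

The groups in (a) and the group $\Z_8$ are CIM-groups by \cite[Theorem~1.2 and Proposition~5.7]{MS}. By Lemma~\ref{babai}, the groups in (b) and (d) are covered by the next two theorems.

As in the proof of \cite[Theorem~5.3]{MS}, we consider a counterexample $G$ of least order. Its point stabiliser is $C=G_\omega\ne1$, and $G=\sg{H,F^g}$ for every $g\in G$. We are free to replace $F$ by a conjugate.

\begin{Thm}\label{dihedral}
Let $G$ be a transitive group with cyclic point stabiliser. Let $H$ and $F$ be regular subgroups of the form described in Theorem~\ref{nec}(b), with the same values of $m$, $e$ and $n=|A|$. Then $H$ and $F$ are conjugate in $G$.
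\end{Thm}
\begin{proof}
We do not assume that $H\cong F$, since this would not pass to quotients. Each of $H$ and $F$ has a unique subgroup of index $2$, which is abelian, and all their subgroups of odd order are normal. Applying Lemma~\ref{prim}(a) along a maximal chain from $H$ to $G$, we see that $G$ is solvable.

In Steps 1--3 we suppose that $G$ has a minimal normal subgroup $L$ which is a $p$-group for an odd prime $p$.

\step1 $LC$ is normal in $G$.\\
The stabiliser of the block $L\omega$ is $LC$. The groups $H\cap LC$ and $F\cap LC$ are $p$-groups of the same order, and they are normal in $H$ and $F$ respectively. So $H$ and $F$ induce regular groups on the set of $L$-orbits, and the hypotheses of the theorem hold for this action. By minimality we may assume that they induce the same group. As $G=\sg{H,F}$, the group induced by $G$ is regular, and $LC$ is the kernel of the action.

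\step2 $C$ is a $p$-group.\\
Write $C=C_p\times D$, with $C_p$ the Sylow $p$-subgroup, and suppose that $D\ne1$. Since $LC/L$ is cyclic, $LD$ and $LC_p$ are normal in $G$. The group $\CC_D(L)$ is characteristic in $LD$, hence trivial. Then $\CC_L(D)=\ZZ(LD)$ is normal in $G$ and smaller than $L$, hence trivial too. The normal $p$-subgroup $LC_p$ centralises the minimal normal subgroup $L$. It follows that $\ZZ(LC)=C_p$, so $C_p=1$.

Thus $C$ acts faithfully on $L$, and $L=H\cap LC=F\cap LC$. If $p\mid m$, then $G=\sg{H,F}$ centralises $L$, a contradiction. If $p\mid n$, then $H$, $F$ and hence $G$ induce the group $\{\pm1\}$ on $L$, so $|C|=2$. Now $H\cap F$ is the subgroup of index $2$ in $H$, and it centralises $L$. So $\CC_G(L)$ is one of the three subgroups of index $2$ containing $H\cap F$, namely $H$, $F$ and $(H\cap F)C$. None of these centralises $L$.

\step3 There is no such $L$.\\
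The normal $p$-subgroup $LC$ centralises $L$, so it is abelian. Its $p$-th powers form a normal subgroup of $G$ inside $C$. Hence $|C|=p$. The group $G/LC$ is a quotient of $H$, so $G$ has a normal Sylow $p$-subgroup $P$. Complements to $P$ are conjugate, and we may assume that $H=H_pQ$ and $F=F_pQ$ for one complement $Q$. Here $H_p$ and $F_p$ are distinct subgroups of index $p$ in $P$, so $P=H_pF_p$.

If $p\mid m$, then $|P|=p^2$ and $Q$ centralises $P$. If $p\mid n$, then the unique subgroup $Q_0$ of index $2$ in $Q$ centralises $P$. Every $t\in Q\setminus Q_0$ inverts $H_p$ and $F_p$, and therefore also $P/H_p$. So $t$ induces a fixed-point-free automorphism of order $2$ on $P$, whence $P$ is abelian and is inverted by $t$. In both cases $C$ is normal in $G$, a contradiction.

\step4 The final contradiction.\\
By Step~3, the Fitting subgroup $N$ of $G$ is a $2$-group.

Suppose that $n=1$. Then $G$ is a product of two cyclic groups, so it is supersolvable \cite[VI.10.1]{Hu}. Its Sylow subgroup for the largest prime is normal, so $G$ is a $2$-group of degree $2$ or $4$. Such a group contains at most one regular cyclic subgroup.

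Suppose that $n>1$. The index $|N:N\cap C|$ divides $|H|$, so it is at most $4$, and $N$ is generated by three elements. As $G$ is solvable, $G/N$ acts faithfully on $N/\Phi(N)$ and embeds in $\GL_3(2)$. It has no non-trivial normal $2$-subgroup. It has even order, because $A$ embeds in it and is inverted there. A solvable subgroup of $\GL_3(2)$ of even order lies in a copy of $\Sym(4)$, so $G/N\cong\Sym(3)$. Thus $A$ is a Sylow $3$-subgroup of $G$, and we may assume that $A\le F$. Then $A$ is normal in $\sg{H,F}=G$, contrary to Step~3.
\end{proof}

\begin{Thm}\label{product}
Let $K$ be a rigid perfect group, and let $m$ be odd, square-free and prime to $|K|$. In a transitive group $G$ with cyclic point stabiliser, any two regular subgroups $H,F\cong\Z_m\times K$ are conjugate.
\end{Thm}
\begin{proof}
Let $p$ be a prime dividing $m$, and let $\sg z$ and $\sg{z'}$ be the Sylow $p$-subgroups of $H$ and $F$. We claim that they are conjugate in $G$. This is Sylow's theorem if $p$ does not divide $|C|$.

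Otherwise, let $C_p$ be the Sylow $p$-subgroup of $C$, let $E\le C_p$ have order $p$, and let $L$ be the normal closure of $E$. Since $G=HC$, the product $P=\sg zC_p$ is a Sylow $p$-subgroup of $G$ \cite[VI.4.6]{Hu}. The subgroup $C_p$ has index $p$ in $P$, so $z$ centralises $E$. All conjugates of $E$ are $H$-conjugates and $z\in\ZZ(H)$, so $z$ centralises $L$. The same is true of $z'$.

Conjugate $F$ so that $z'\in P$, and suppose that $\sg{z'}\ne\sg z$. As $p$ is odd and $P$ has a cyclic subgroup of index $p$, all elements of order $p$ in $P$ lie in $\sg z\times E$. Hence $\sg z\times E=\sg{z,z'}$ centralises $L$. So $E\le\ZZ(L)$, and $L$ is an elementary abelian normal $p$-subgroup. As $E$ is not normal, $L=\sg z\times E$.

Let bars denote images in $\Aut(L)=\GL_2(p)$; note that $\overline G\ne1$. The group $\overline H$ fixes $z$, so it is solvable and therefore cyclic. By a theorem of It\^o \cite{I}, in a non-trivial finite product of two abelian groups one factor contains a non-trivial normal subgroup of the product. Apply this to $\overline G=\overline H\,\overline C$. The fixed points of such a normal subgroup form a $G$-invariant line, which is $\sg z$ or $E$. It cannot be $E$, so $\sg z$ is normal in $G$. Likewise $\sg{z'}$ is normal. Now $\overline C$ preserves three distinct lines and fixes $E$ pointwise, so $\overline C=1$. Then $\overline G=\overline H=\overline F$ fixes $z$ and $z'$, a contradiction. The claim follows.

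We may thus assume that $\sg z=\sg{z'}$, and then $z$ is central in $\sg{H,F}=G$. This applies to every prime dividing $m$. So $H$ and $F$ share a subgroup $Z\cong\Z_m$ that is central in $G$. The groups $H/Z$ and $F/Z$ are isomorphic to $K$ and complement the cyclic subgroup $CZ/Z$ of $G/Z$. They are conjugate by rigidity, and hence so are $H$ and $F$.
\end{proof}

One group remains.

\begin{prop}
The group $H=D_8=\sg{r,s\mid r^4=s^2=(rs)^2=1}$ is a connected CIM-group.
\end{prop}
\begin{proof}
Suppose that $M=\Cay(H,S,\rho)$ is connected and is not a CI-map. Then a Sylow $2$-subgroup $P\ge H$ of $\Aut(M)$ contains a second regular subgroup $F\cong D_8$. By Lemma~\ref{babai}, $|P:H|$ divides $|S|\le7$. We first show that the graph of $M$ is $K_{4,4}$.

If $|P:H|=4$, then $|S|=4$ and $P$ is arc-transitive. The two orbits of a maximal subgroup of $P$ containing a vertex stabiliser form a bipartition, as required.

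If $|P:H|=2$, then $P=H\rtimes\sg\sigma$, where $\sigma\in\Aut(H)$ has order $2$ and fixes no element of $S$. If $\sigma$ is outer, then $P\cong D_{16}$, and its dihedral maximal subgroup other than $H$ contains $\sigma$. This leaves no room for $F$. So $\sigma$ is inner. It fixes a subgroup $B$ of index $2$ and sends each $x\notin B$ to $xr^2$. The only $\sigma$-invariant generating set inside $H\setminus B$ is $H\setminus B$ itself, and again the graph is $K_{4,4}$.

Up to $\Aut(H)$, there are four Cayley maps whose connection set is the complement of a subgroup of index $2$. They are listed below. Along a face, an arc labelled $x$ is followed by one labelled $\rho(x^{-1})$.
$$
\begin{array}{c|cccc}
\rho&(s,rs,r^2s,r^3s)&(r,r^{-1},s,r^2s)&(s,r^2s,rs,r^3s)&(r,s,r^{-1},r^2s)\\ \hline
\text{face lengths}&8&4,\ 12&4&4
\end{array}
$$
The straight walks, in which $x$ is followed by $\rho^2(x^{-1})$, have length $8$ in the third map and length $4$ in the fourth. So the four maps are pairwise non-isomorphic, and $M$ is a CI-map after all.
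\end{proof}

This completes the proof of Theorem~\ref{suf}.

\section{Proofs of the corollaries}\label{seccor}

\begin{proof}[\bf Proof of Corollary~\ref{cor1}]
Part (a) follows from Theorems~\ref{nec} and~\ref{suf} and the odd order theorem.

For (b), apply Theorem~\ref{perf}. A quasisimple group with a quotient in $\cE$ is $\Alt(5)$ or $\SL_2(5)$. Every quotient of a product of non-abelian simple groups is isomorphic to a direct factor.

The class described in (c) is closed under quotients, and it consists of connected CIM-groups by Theorems~\ref{suf} and~\ref{perf}. Every other connected CIM-group has a quotient in $\cE$, and no member of $\cE$ is a connected CIM-group.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor2}]
A CIM-group occurs both in \eqref{MSlist} and in Theorem~\ref{nec}, so it is one of the stated groups. Conversely, by \cite{MS} we need only consider $H=\Z_m\times(\Z_n\rtimes\sg t)$ with $mn$ odd and square-free. We use the reduction of \cite[Proposition~5.2]{MS}.

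A subgroup of $H$ either lies in the cyclic group $\Z_{mn}\times\sg{t^2}$ or is conjugate to $\Z_{m'}\times(\Z_{n'}\rtimes\sg t)$ with $m'\mid m$ and $n'\mid n$. So all subgroups are connected CIM-groups, and subgroups of equal order are conjugate. An automorphism of one of these subgroups is a power map on the odd part. It fixes $t^2$ in the first case (if $t^2$ is in the subgroup), and sends $t$ to $at^{\pm1}$ with $a\in\Z_{n'}$ in the second. It therefore extends to $H$.

Given isomorphic Cayley maps over $H$ with connection sets $S$ and $S'$, we may thus assume that $\sg S=\sg{S'}$. Their components on this subgroup are Cayley isomorphic, and the isomorphism extends to $H$.
\end{proof}

\end{document}
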